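\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}

\title{The Spectrum of the Cohen--Lenstra Random Walk\\
on Modules and on Non-abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

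\begin{document}
\maketitle

\begin{abstract}
Lvov's random walk on finite abelian $p$-groups has analogues for modules
over a profinite ring and for profinite groups, with any number $u$ of
excess relations. We diagonalize these walks completely. In each case, $L^2$
of the stationary measure has an explicit orthogonal basis of eigenfunctions,
indexed by the finite modules or groups $Q$, with eigenvalues $1/|Q|$. Thus
the diagonalizing transform is onto and the transition operator has no
kernel. The proof rests on a Mehler formula for the eigenfunctions. We also
show that the exponent $2$ is critical: over $\Z_p$, a kernel appears in
$L^r$ for every $r<2$.
\end{abstract}

\section*{Introduction}

The Cohen--Lenstra measure $\mu_0$ weights a finite abelian $p$-group $G$ by
$1/|\Aut G|$, suitably normalized. It was proposed in \cite{CL} as a model for
class groups. Friedman and Washington \cite{FW} recovered it as the limiting
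law of the cokernel of a large Haar random matrix over $\Z_p$.

Lvov \cite{L1} showed that the cokernels of the successive corners of such a
matrix form a reversible Markov chain, with transition operator $\Delta_0$.
His main theorem gives an explicit isometry $\U$ that intertwines $\Delta_0$
with multiplication by $|G|^{-1}$. The orthogonal complement of the image of
$\U$ is $\ker\Delta_0$, and he left open whether it vanishes.

A full solution of the spectral problem for this particular chain is
announced in \cite{L2}, on the basis of a note in preparation \cite{LVP},
which we have not seen. The paper \cite{L2} also constructs a reversible chain
$\Delta_u$ from $n\times(n+u)$ matrices over any profinite local ring, but
does not determine its spectrum. Over a finite field, the spectral problem
was solved by Xu and Zhu \cite{XZ}.

We solve the problem for all these rings and all $u$. The argument does not
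use commutativity, either of the ring or of the groups, so we work in the
following setting. Fix a set $\Omega$. By a \emph{group} we mean a group
equipped with one endomorphism for each element of $\Omega$; subgroups and
homomorphisms must respect these operators. Let $\C$ be a class of finite
groups that has countably many isomorphism classes and is closed under
subgroups, quotients and finite products. Examples are:
\begin{itemize}
\item the finite modules over a profinite ring with countably many open
ideals;
\item all finite groups, all finite $p$-groups, or all finite solvable groups;
\item the finite groups with an action of a fixed finite group.
\end{itemize}

The state space $\X$ is a space of pro-$\C$ groups (see \S\ref{s:measure}).
For $F\in\C$, put $S_F(X)=|\Sur(X,F)|$. Call a real number $u$
\emph{admissible} if there is a probability measure $\mu_u$ on $\X$ with
\[
\int S_F\,d\mu_u=|F|^{-u}\qquad\text{for all }F\in\C .
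\]
Such a measure is unique, and every integer is admissible. One step of the
walk $\Delta_u$ kills a Haar random element of $X$, and then resamples $X$
conditionally on the resulting quotient. For modules and integer $u$, this is
the chain of corners.

For a normal subgroup $N$ of $Q$, let $m(N)$ be the M\"obius function of the
interval $[1,N]$ in the lattice of normal subgroups of $Q$.

\begin{maintheorem}
For every class $\C$ as above and every admissible $u$, the functions
\[
E_Q=\sum_{N\trianglelefteq Q}m(N)\,|Q/N|^{u}\,S_{Q/N},\qquad Q\in\C,
\]
form an orthogonal \emph{basis} of $L^2(\X,\mu_u)$. They satisfy
\[
\|E_Q\|^2=|Q|^u|\Aut Q|,\qquad \Delta_uE_Q=|Q|^{-1}E_Q .
\]
\end{maintheorem}

Let $\ell^2_u(\C)$ be the space of signed weights $\nu$ on isomorphism classes
in $\C$, with $\|\nu\|^2=\sum_Q\nu(Q)^2|Q|^u|\Aut Q|$.

\begin{corollary}
There is a unitary operator $\U$ from $\ell^2_u(\C)$ \emph{onto}
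$L^2(\X,\mu_u)$ such that
\[
\U\left(\frac{|\Sur(F,\cdot\,)|}{|\Aut(\,\cdot\,)|}\right)=|F|^uS_F,
\qquad \U^{-1}\Delta_u\,\U=|Q|^{-1}.
\]
In particular $\ker\Delta_u=0$, and the multiplicity of the eigenvalue $1/n$
is the number of groups of order $n$ in $\C$.
\end{corollary}

For $\Z_p$-modules and $u=0$, this is Lvov's operator $\U$, up to
normalization and the identification of $f$ with $f\mu_0$. For the class of
all finite groups, $\mu_u$ is the law of the random profinite group of Liu and
Wood \cite{LW}. Its $L^2$ space therefore has an orthogonal basis indexed by
the finite groups.

\subsection*{Survey of Section 1: The measures $\mu_u$ and the operators
$\Delta_u$}

We exhaust $\C$ by \emph{levels}, such as the class of
$\Z/p^k\Z$-modules. Within a level, the mass of a finite group $Q$ is the
value at $z=u$ of an entire function $\mu_z(Q)$. A product formula locates
the zeros of this function.

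\subsubsection*{Relation with previous work}

This section adapts known material. The measures and their product formulas
are due to Liu and Wood \cite{LW} for groups, and to Sawin and Wood \cite{SW}
for modules and more general categories. The use of levels and of M\"obius
inversion over extensions comes from these papers, and the Euler products go
back to Hall \cite{Hall} and Gasch\"utz \cite{Gas}. The uniform integrability
argument for the moments also appears in \cite{PS}. We include proofs because
we need operators and a complex parameter.

\subsection*{Survey of Section 2: A Mehler formula}

Let $P_s(X,Q)$ be the probability that killing $s$ random elements of $X$
leaves $Q$. It extends to an entire function of $s$. We prove that, within a
level,
\[
\sum_G\frac{E_G(X)E_G(Y)}{|G|^{u+s}|\Aut G|}
=\sum_Q\frac{P_s(X,Q)P_s(Y,Q)}{\mu_{u+s}(Q)}\qquad(\re s>0).
\]
The left side is an infinite series. The right side is a finite sum, over the
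common quotients of $X$ and $Y$.

\subsubsection*{Relation with previous work}

Orthogonality of the $E_Q$ is proved by the argument that Lvov uses for his
``curious formula'' \cite[\S3]{L1}. At positive integers $s$, the right side
above corresponds to his factorization of the powers of $\Delta_u$
\cite{L1,L2}. For vector spaces, the $E_Q$ are the Al-Salam--Carlitz
polynomials \cite{AC}. We have not found the general identity in the
literature.

\subsection*{Survey of Section 3: The spectrum of $\Delta_u$}

Completeness of the $E_Q$ follows by letting $s\to0$ in the Mehler formula.
The obstacle is that a group of positive mass can have quotients of mass zero,
so that the denominators vanish in the limit. This happens already for modules
over $\F_q[[x,y]]$ with $u=0$. We show that each such zero is cancelled by a
zero of $P_s$.

We then identify $\Delta_u$ with the chain of corners. Finally we rule out two
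natural strengthenings. The space $L^2$ cannot be replaced by $L^r$ with
$r<2$, and $\mu_u$ cannot be replaced by an arbitrary measure that is
determined by its moments.

\subsubsection*{Relation with previous work}

Completeness is due to \cite{XZ} for $\F_q$-vector spaces with $u>-1$, and is
announced in \cite{L2} for $\Z_p$ with $u=0$. We claim no priority in those
cases. The chain attached to symmetric matrices \cite{L3} has a different
stationary measure and is not covered by our theorem.

\subsection*{Notation}

\begin{itemize}
\item Sums over groups, and over extensions, run over isomorphism classes.
\item $m(L,K)$ is the M\"obius function of the lattice of normal subgroups of
the ambient group, so that $m(K)=m(1,K)$.
\item For a surjection $\tau$, we write $m(\tau)=m(\ker\tau)$ and
$|\tau|=|\ker\tau|$.
\item A \emph{simple $Q$-module} is a finite abelian group $V\neq0$ with
operators and an action of $Q$, having no proper non-zero subgroup stable
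under both. Its endomorphisms form a finite field, of order $q_V$. Hence $|V|$
is a power of $q_V$.
\end{itemize}

\section{The measures $\mu_u$ and the operators $\Delta_u$}

\subsection{Normal subgroups and levels}

A normal subgroup $K$ of a finite group $G$ is \emph{semisimple} if it is a
product of minimal normal subgroups of $G$.

\begin{definition}
Let $\pi:G\to Q$ be a surjection with kernel $K$. Put
\[
\chi_\pi(s)=\sum_{L\trianglelefteq G,\ L\le K}m(L,K)\,[K:L]^{-s}.
\]
For a simple $Q$-module $V$, define $a_V(\pi)$ by
$q_V^{a_V(\pi)}=|\Hom_G(K,V)|$, where $\Hom_G$ denotes the $G$-equivariant
homomorphisms.
\end{definition}

\begin{lemma}\label{l:lattice}
\begin{itemize}
\item[(a)] If $L\le K$ are normal in $G$, then $m(K)=m(L)\sum_C m(C)$, where
$C$ runs over the normal subgroups of $G$ with $K=L\times C$.
\item[(b)] We have
\[
\chi_\pi(s)=\prod_V\prod_{i=0}^{a_V(\pi)-1}\bigl(1-q_V^{\,i}|V|^{-s}\bigr)
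\prod_L\bigl(1-[K:L]^{-s}\bigr),
\]
where $L$ runs over the normal subgroups such that $K/L$ is a non-abelian
chief factor of $G$. If $m$ is replaced by $|m|$ in $\chi_\pi$, the same
formula holds with each factor $1-x$ replaced by $1+x$.
\end{itemize}
\end{lemma}

\begin{definition}
The \emph{level} $\V(A)$ generated by $A\in\C$ is the class of all quotients
of subgroups of finite powers of $A$.
\end{definition}

\begin{lemma}\label{l:level}
Let $\V=\V(A)$.
\begin{itemize}
\item[(a)] For each $n$ there is $\Phi_n\in\V$, free on $n$ generators:
$\Hom(\Phi_n,T)=T^n$ for $T\in\V$. Hence $\V$ has finitely many groups of each
order.
\item[(b)] Each $X\in\V$ has a normal series $X=X_0\ge\dots\ge X_{|A|}=1$ with
$X_j/X_{j+1}$ semisimple in $X/X_{j+1}$. All chief factors of $X$ have order
at most $|A|$.
\end{itemize}
\end{lemma}

Both lemmas are proved in the appendix to this section.

\subsection{Extensions}

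Fix a level $\V$ and a group $Q\in\V$. An \emph{extension} of $Q$ is a
surjection $\tau:T_\tau\to Q$ with $T_\tau\in\V$. Isomorphisms of extensions
are isomorphisms over $Q$. We call $\tau$ \emph{simple} if its kernel is a
minimal normal subgroup. By Lemma~\ref{l:level}, $Q$ has finitely many simple
extensions.

Given $X\in\V$ and a surjection $\pi:X\to Q$, let $\ell(\pi,\tau)$ be the
number of surjections $X\to T_\tau$ that lift $\pi$. The group $\Aut\tau$ acts
freely on them. Its orbits correspond to the normal subgroups $L\le\ker\pi$
for which $X/L\to Q$ is isomorphic to $\tau$. Therefore
\begin{equation}\label{e:lift}
\chi_\pi(s)=\sum_\tau\frac{m(\tau)}{|\Aut\tau|}\,\ell(\pi,\tau)\,|\tau|^{-s}.
\end{equation}
Define
\[
P_s(X,Q)=\frac{1}{|Q|^s|\Aut Q|}\sum_{\pi\in\Sur(X,Q)}\chi_\pi(s).
\]
For a positive integer $s$, M\"obius inversion shows that $P_s(X,Q)$ is the
probability described in the introduction. Since $\chi_\pi(0)=0$ unless $\pi$
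is an isomorphism, $P_0(X,Q)$ is $1$ if $X\cong Q$ and $0$ otherwise. Summing
\eqref{e:lift} over $\pi$ gives
\begin{equation}\label{e:P}
|Q|^s|\Aut Q|\,P_s(X,Q)
=\sum_\tau\frac{m(\tau)}{|\Aut\tau|}\,|\tau|^{-s}\,S_{T_\tau}(X).
\end{equation}

\begin{definition}
For complex $z$, put
\[
W_Q(z)=\sum_\tau\frac{m(\tau)}{|\Aut\tau|}\,|\tau|^{-z},
\qquad \mu_z(Q)=\frac{W_Q(z)}{|Q|^z|\Aut Q|}.
\]
\end{definition}

\begin{proposition}\label{p:product}
Choose surjections $\pi_n:\Phi_n\to Q$ for all large $n$, with kernels $K_n$.
\begin{itemize}
\item[(a)] For each simple $Q$-module $V$, the limit
\[
c_Q(V)=\lim_{n\to\infty}|V|^{-n}\,|\Hom_{\Phi_n}(K_n,V)|
\]
exists and does not depend on the $\pi_n$. It is an integer power of $q_V$ for
finitely many $V$, and is zero for the others.
\item[(b)] The series $W_Q(z)$ converges absolutely for every $z$, and
\[
W_Q(z)=\prod_V\prod_{j\ge1}\bigl(1-c_Q(V)\,q_V^{-j}|V|^{-z}\bigr)
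\prod_\tau\exp\Bigl(-\frac{|\tau|^{-z}}{|\Aut\tau|}\Bigr),
\]
where $\tau$ runs over the simple extensions with non-abelian kernel.
\end{itemize}
\end{proposition}

\begin{proof}
The map $\pi_n$ has $|\tau|^n$ lifts to $T_\tau$. At most $(|\tau|/2)^n$ of
them land in any given proper subgroup. Hence
\begin{equation}\label{e:ell}
\ell(\pi_n,\tau)\,|\tau|^{-n}\le1,\qquad
\ell(\pi_n,\tau)\,|\tau|^{-n}\longrightarrow1 .
\end{equation}

(a) Sorting the non-zero equivariant maps $K_n\to V$ by their kernels, we get
\[
|\Hom_{\Phi_n}(K_n,V)|
=1+(q_V-1)\sum_{\ker\tau\cong V}\frac{\ell(\pi_n,\tau)}{|\Aut\tau|}.
\]
So the limit exists and equals $(q_V-1)\sum_{\ker\tau\cong V}|\Aut\tau|^{-1}$.
This is non-zero for only finitely many $V$. When it is non-zero, it is a
limit of integer powers of $q_V$, and hence is one itself.

(b) Expand $\chi_{\pi_n}(n+z)$ by Lemma~\ref{l:lattice}(b). With
$a=a_V(\pi_n)$, the module $V$ contributes
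\[
\prod_{j=1}^{a}\bigl(1-q_V^{a}|V|^{-n}\,q_V^{-j}|V|^{-z}\bigr).
\]
A simple extension $\tau$ with non-abelian kernel contributes
$(1-|\tau|^{-n-z})^{\ell(\pi_n,\tau)/|\Aut\tau|}$. By (a) and \eqref{e:ell},
$\chi_{\pi_n}(n+z)$ tends to the stated product.

For real $z$, the version with $|m|$ in place of $m$ likewise has a finite
limit. By \eqref{e:lift}, \eqref{e:ell} and Fatou's lemma, $W_Q(z)$ converges
absolutely. Dominated convergence in \eqref{e:lift} now gives
$\chi_{\pi_n}(n+z)\to W_Q(z)$.
\end{proof}

\subsection{The measures}\label{s:measure}

We record Goursat's lemma in the form that we need. A pair of surjections
$X\to F$, $X\to F'$ is a surjection onto a subgroup $K\le F\times F'$ that
projects onto both factors. Thus
\begin{equation}\label{e:goursat}
S_FS_{F'}=\sum_K S_K .
\end{equation}
These subgroups $K$ correspond to the triples $(N,N',\theta)$, where
$N\trianglelefteq F$, $N'\trianglelefteq F'$ and $\theta\in\Iso(F/N,F'/N')$.
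The order of $K$ is $|F||F'|/|F/N|$.

\begin{proposition}\label{p:measure}
Let $\V$ be a level.
\begin{itemize}
\item[(a)] Suppose that a probability measure $\nu$ on $\V$ has
$\int S_F\,d\nu=|F|^{-u}$ for all $F\in\V$. Then $\nu(Q)=\mu_u(Q)$ for all
$Q$.
\item[(b)] If $u\in\Z$, such a measure exists. It is the limiting law of the
quotient $G_n$ of $\Phi_n$ by the normal closure of $n+u$ independent uniform
elements.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $s=0$ in \eqref{e:P} and integrate over $X$. Absolute convergence of
$W_Q(u)$ justifies integrating term by term, and we get
$|\Aut Q|\,\nu(Q)=|Q|^{-u}W_Q(u)$.

(b) We have $\E S_F(G_n)=S_F(\Phi_n)|F|^{-n-u}$, which is at most $|F|^{-u}$
and tends to $|F|^{-u}$.

Next we show that the $G_n$ are tight. Put $B_t=\sum_{|F|\le t}S_F$. Take a
series $(X_j)$ as in Lemma~\ref{l:level}(b), and suppose $|X/X_j|\le t$. If
$X_j/X_{j+1}$ is a direct product of $b$ chief factors, then $X$ has $b$
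distinct normal subgroups of index at most $t|A|$. Hence
\[
|X/X_{j+1}|\le t\,|A|^{B_{t|A|}(X)} .
\]
For each $t$, the expectation $\E B_t(G_n)$ is bounded in $n$. Markov's
inequality and induction on $j$ show that $|G_n|$ is tight. So is $G_n$, by
Lemma~\ref{l:level}(a).

By \eqref{e:goursat}, $S_F(G_n)$ is bounded in $L^2$, and so is uniformly
integrable. Every subsequential limit therefore has moments $|F|^{-u}$, and
(a) shows that there is only one.
\end{proof}

Now choose levels $\V_1\subset\V_2\subset\cdots$ with union $\C$. Each finite
group has a largest quotient in $\V_k$, and this gives maps
$\V_{k+1}\to\V_k$ on isomorphism classes. We define
\[
\X=\varprojlim\V_k ,
\]
with the $\sigma$-algebra generated by the projections. A point of $\X$ may be
regarded as a pro-$\C$ group whose largest quotient in each level is finite.
For $F\in\V_k$, the function $S_F$ factors through $\V_k$.

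By Proposition~\ref{p:measure} and Kolmogorov's extension theorem, $\mu_u$ is
unique when it exists, and it exists for all $u\in\Z$. For abelian $p$-groups,
every real $u>-1$ is also admissible: by \cite[\S3]{CL}, the formula
\begin{equation}\label{e:CL}
\mu_u(G)=\frac{\prod_{j\ge1}(1-p^{-u-j})}{|G|^u|\Aut G|}
\end{equation}
defines a probability measure on finite groups with moments $|F|^{-u}$.

\subsection{The operators $D$ and $\Delta_u$}

Let $(Df)(X)$ be the mean of $f(Y)$, where $Y$ is the quotient of $X$ by the
normal closure of a uniform element. This operation commutes with the maps
$\V_{k+1}\to\V_k$, so it defines a Markov kernel on $\X$. A surjection
$X\to F$ kills a uniform element with probability $1/|F|$. Hence
\begin{equation}\label{e:D}
DS_F=|F|^{-1}S_F .
\end{equation}
So if $X$ has law $\mu_u$, then $u+1$ is admissible and $Y$ has law
$\mu_{u+1}$. By Jensen's inequality, $D$ is a contraction
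$L^2(\mu_{u+1})\to L^2(\mu_u)$. Its adjoint is
$(D^*f)(Y)=\E[f(X)\mid Y]$.

\begin{definition}
$\Delta_u=DD^*$, acting on $L^2(\X,\mu_u)$.
\end{definition}

This is the transition operator of the reversible walk described in the
introduction.

\subsection{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:lattice}]
The normal subgroups of $G$ form a finite modular lattice. We use two standard
facts about an interval in such a lattice. Its top is a join of atoms if and
only if its bottom is a meet of coatoms. If this fails, its M\"obius function
is zero.

Suppose that $K$ is semisimple. Write it as a direct product of minimal normal
subgroups,
\[
K=\prod_VV^{a_V}\times H_1\times\dots\times H_b ,
\]
where the $V$ are distinct simple $G/K$-modules and the $H_i$ are non-abelian.
By minimality, $[H_i,H_i]=H_i$. If a normal subgroup $M\le K$ projects
non-trivially to $H_i$, then it projects onto $H_i$, and so contains
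$[M,H_i]=H_i$. Thus $[1,K]$ is the product of a Boolean lattice of rank $b$
and the lattices of subspaces of the $\F_{q_V}^{a_V}$. In particular,
\[
m(K)=(-1)^b\prod_V(-1)^{a_V}q_V^{\binom{a_V}{2}} .
\]

(a) This is a case of Crapo's complementation theorem \cite{Crapo}, which we
check directly. If $K$ is not semisimple, both sides vanish. Otherwise, use
that an $l$-dimensional subspace of $\F_q^a$ has $q^{l(a-l)}$ complements, and
that $\binom a2=\binom l2+\binom{a-l}2+l(a-l)$.

(b) Let $K^*$ be the meet of the coatoms of $[1,K]$. Only subgroups
$L\ge K^*$ contribute to $\chi_\pi$. The quotient $K/K^*$ is semisimple, and
$V$ occurs in it $a_V(\pi)$ times. Both formulas now follow from the
description above and the identity
$\sum_j\binom aj_q q^{\binom j2}x^j=\prod_{i=0}^{a-1}(1+q^ix)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:level}]
(a) Let $\Phi_n$ be the subgroup of $A^{A^n}$ generated by the $n$ coordinate
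functions. Every relation among these generators holds identically in $A$, and
hence in every $T\in\V$. Every group in $\V$ of order at most $n$ is a
quotient of $\Phi_n$.

(b) The assertion passes to quotients, so let $X\le A^n$. Let $A_i$ be the
$i$-th projection of $X$. Choose a chief series $(A_{i,j})_j$ of $A_i$, padded
with trivial factors to length $|A|$. Put $X_j=X\cap\prod_iA_{i,j}$.

Then $X_{j+1}$ is the intersection of the kernels of the maps
$X_j\to A_{i,j}/A_{i,j+1}$. The image of each map is normal in
$A_i/A_{i,j+1}$, so the map is trivial or onto. Thus $X_{j+1}$ is a meet of
coatoms of $[X_{j+1},X_j]$, each of index at most $|A|$ in $X_j$. This gives
semisimplicity. The bound on chief factors follows from the Jordan--H\"older
theorem.
\end{proof}

\section{A Mehler formula}

From now on, $u$ is admissible.

\subsection{Orthogonality}

By M\"obius inversion, the definition of $E_Q$ is equivalent to
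\begin{equation}\label{e:inversion}
|F|^uS_F=\sum_{N\trianglelefteq F}E_{F/N}\qquad(F\in\C).
\end{equation}

\begin{lemma}\label{l:orth}
The $E_Q$ lie in $L^2(\mu_u)$, and
$\langle E_Q,E_{Q'}\rangle=|Q|^u\,|\Iso(Q,Q')|$.
\end{lemma}

\begin{proof}
Integrating \eqref{e:goursat} gives
\[
\bigl\langle|F|^uS_F,\ |F'|^uS_{F'}\bigr\rangle
=\sum_{N,N'}|F/N|^u\,|\Iso(F/N,F'/N')| .
\]
By \eqref{e:inversion}, the left side is also
$\sum_{N,N'}\langle E_{F/N},E_{F'/N'}\rangle$. The lemma follows by induction
on $|F||F'|$.
\end{proof}

\subsection{The main identity}

Fix a level $\V$. We write $\mu_u$ also for its image on $\V$, in agreement
with Proposition~\ref{p:measure}(a).

\begin{theorem}[Mehler formula]\label{t:mehler}
Let $X,Y\in\V$ have positive mass under $\mu_u$. Then
\begin{equation}\label{e:mehler}
\sum_{G\in\V}\frac{E_G(X)E_G(Y)}{|G|^{u+s}|\Aut G|}
=\sum_Q\frac{P_s(X,Q)\,P_s(Y,Q)}{\mu_{u+s}(Q)}
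\end{equation}
as meromorphic functions on $\re s>0$, where $Q$ runs over the common
quotients of $X$ and $Y$. The left side converges absolutely for $\re s\ge0$.
\end{theorem}

We first prove the identity for formal Dirichlet series. All rearrangements
are then legitimate, since by Lemma~\ref{l:level}(a) each coefficient is a
finite sum.

We use the following counting principle. Let $G$ have normal subgroups
$L_1,\dots,L_r$ whose product is direct. Put $Q=G/L_1\cdots L_r$, and let
$\tau_i$ be the extension $G/\prod_{j\ne i}L_j\to Q$. Then $G$ is the fibre
product of the $\tau_i$. Also $|\tau_i|=|L_i|$ and $m(\tau_i)=m(L_i)$, by
modularity. Conversely, any $r$ extensions of a group $Q\in\V$ arise in this
way from their fibre product, which lies in $\V$. The two constructions are
mutually inverse and preserve automorphism groups. By the orbit--stabilizer
theorem, we may therefore replace
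\begin{equation}\label{e:count}
\sum_G\frac1{|\Aut G|}\sum_{L_1,\dots,L_r}
\qquad\text{by}\qquad
\sum_Q\frac1{|\Aut Q|}\sum_{\tau_1,\dots,\tau_r}\frac1{\prod_i|\Aut\tau_i|}.
\end{equation}
The same holds over a fixed $Q$, if we use automorphisms over $Q$ and omit
the factor $1/|\Aut Q|$.

\begin{lemma}\label{l:reciprocal}
As formal Dirichlet series,
\[
\sum_\tau\frac{m(\tau)^2}{|\Aut\tau|}\,|\tau|^{-z}=\frac1{W_Q(z)} .
\]
\end{lemma}

\begin{proof}
Multiply the left side by $W_Q(z)$, and apply the counting principle over $Q$
with $r=2$. By Lemma~\ref{l:lattice}(a), the product is
\[
\sum_\sigma\frac{|\sigma|^{-z}}{|\Aut\sigma|}
\sum_{\ker\sigma=L\times C}m(L)^2m(C)
=\sum_\sigma\frac{|\sigma|^{-z}}{|\Aut\sigma|}\,m(\sigma)
\sum_{L\le\ker\sigma}m(L).
\]
The last inner sum vanishes unless $\sigma$ is an isomorphism, and that term
equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mehler}]
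By the definition of $E_G$, the left side of \eqref{e:mehler} is
\[
\sum_G\frac{|G|^{-u-s}}{|\Aut G|}\sum_{N,N'\trianglelefteq G}m(N)m(N')\,
|G/N|^u|G/N'|^u\,S_{G/N}(X)\,S_{G/N'}(Y).
\]
Put $L=N\cap N'$. By Lemma~\ref{l:lattice}(a),
\[
m(N)m(N')=m(L)^2\sum_{N=L\times C}\ \sum_{N'=L\times C'}m(C)m(C').
\]
By the modular law, the triples $(L,C,C')$ that arise are exactly the triples
of normal subgroups whose product is direct.

Apply \eqref{e:count} with $r=3$. We have $Q=G/LCC'$, and the three extensions
are
\[
\alpha:G/N\to Q,\qquad\beta:G/N'\to Q,\qquad\tau:G/CC'\to Q .
\]
Here $m(\alpha)=m(C')$, $m(\beta)=m(C)$ and $m(\tau)=m(L)$. Since
$|G|=|Q||\alpha||\beta||\tau|$, we have
\[
|G|^{-u-s}|G/N|^u|G/N'|^u
=|Q|^{u-s}\,|\alpha|^{-s}|\beta|^{-s}|\tau|^{-u-s}.
\]
The sum therefore factors as
\[
\sum_Q\frac{|Q|^{u-s}}{|\Aut Q|}
\Bigl(\sum_\alpha\frac{m(\alpha)S_{T_\alpha}(X)}{|\Aut\alpha|\,|\alpha|^{s}}\Bigr)
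\Bigl(\sum_\beta\frac{m(\beta)S_{T_\beta}(Y)}{|\Aut\beta|\,|\beta|^{s}}\Bigr)
\Bigl(\sum_\tau\frac{m(\tau)^2}{|\Aut\tau|\,|\tau|^{u+s}}\Bigr).
\]
The first two brackets are given by \eqref{e:P}, and the third by
Lemma~\ref{l:reciprocal}. The term indexed by $Q$ becomes
\[
\frac{|Q|^{u+s}|\Aut Q|}{W_Q(u+s)}\,P_s(X,Q)P_s(Y,Q).
\]
This proves \eqref{e:mehler} formally.

We turn to convergence. Bessel's inequality for the indicator function $1_X$,
together with Lemma~\ref{l:orth}, reads
\begin{equation}\label{e:bessel}
\mu_u(X)^2\sum_{G\in\V}\frac{E_G(X)^2}{|G|^u|\Aut G|}\le\mu_u(X).
\end{equation}
By the Cauchy--Schwarz inequality, the left side of \eqref{e:mehler} converges
absolutely for $\re s\ge0$, and is holomorphic for $\re s>0$.

The series $W_Q(u+s)$ converges absolutely and has constant term $1$. So its
formal reciprocal converges absolutely for large $\re s$, and \eqref{e:mehler}
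holds there. The right side is meromorphic in the whole plane, and the
identity theorem finishes the proof.
\end{proof}

\section{The spectrum of $\Delta_u$}

\subsection{Cancellation of poles}

We continue to work in a fixed level $\V$.

\begin{lemma}\label{l:cancel}
Suppose that $X\in\V$ has $\mu_u(X)>0$. Then for every $Q\in\V$, the function
$P_s(X,Q)/\mu_{u+s}(Q)$ is holomorphic at $s=0$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\chi_\pi(s)/W_Q(u+s)$, where $\pi:X\to Q$ is a
surjection.

Call a simple $Q$-module $V$ \emph{bad} if $c_Q(V)|V|^{-u}=q_V^{\,j}$ for some
integer $j\ge1$. By Proposition~\ref{p:product}, each bad $V$ contributes
exactly one factor $1-|V|^{-s}$ to $W_Q(u+s)$. The product of all the other
factors is non-zero at $s=0$. By Lemma~\ref{l:lattice}(b), $\chi_\pi(s)$
contains the same factor $1-|V|^{-s}$ whenever $a_V(\pi)\ge1$. So we need only
show that $a_V(\pi)\ge1$ for each bad $V$.

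Through $\pi$, we regard $V$ as a simple $X$-module, with the same $q_V$.
Choose surjections $\rho_n:\Phi_n\to X$, and put $J_n=\ker\rho_n$ and
$K_n=\ker(\pi\rho_n)$. Restriction gives an exact sequence
\[
0\to\Hom_X(\ker\pi,V)\to\Hom_{\Phi_n}(K_n,V)\to\Hom_{\Phi_n}(J_n,V).
\]
Taking orders, dividing by $|V|^n$ and letting $n\to\infty$, we obtain
\[
c_Q(V)\le q_V^{a_V(\pi)}\,c_X(V).
\]

Suppose that $V$ is bad and $a_V(\pi)=0$. Then $0<c_Q(V)\le c_X(V)$, and both
numbers are integer powers of $q_V$. Hence $c_X(V)|V|^{-u}=q_V^{\,j'}$ for an
integer $j'\ge j\ge1$. One factor of $W_X(u)$ then vanishes, which contradicts
$\mu_u(X)>0$.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{t:complete}
For each level $\V$, the $E_G$ with $G\in\V$ span a dense subspace of
$L^2(\V,\mu_u)$. The $E_G$ with $G\in\C$ span a dense subspace of
$L^2(\X,\mu_u)$.
\end{theorem}

\begin{proof}
Let $X\in\V$ have positive mass. Put $Y=X$ in \eqref{e:mehler}, and let $s$
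decrease to $0$. If $Q\not\cong X$, then $P_s(X,Q)\to0$, while
$P_s(X,Q)/\mu_{u+s}(Q)$ stays bounded by Lemma~\ref{l:cancel}. The term
$Q\cong X$ tends to $1/\mu_u(X)$. On the left side we apply monotone
convergence. The result is
\[
\sum_{G\in\V}\frac{E_G(X)^2}{|G|^u|\Aut G|}=\frac1{\mu_u(X)} .
\]
Thus Bessel's inequality \eqref{e:bessel} is an equality, and $1_X$ lies in
the closed span of the $E_G$. These indicator functions span a dense subspace
of $L^2(\V,\mu_u)$.

The second assertion follows, because the union of the spaces
$L^2(\V_k,\mu_u)$ is dense in $L^2(\X,\mu_u)$.
\end{proof}

\subsection{Proof of the Main Theorem}

By Lemma~\ref{l:orth} and Theorem~\ref{t:complete}, the $E_Q$ form an
orthogonal basis with the stated norms. Write $E_Q^u$ to display the
parameter. By \eqref{e:D},
\[
DE_Q^{u+1}=E_Q^u .
\]
Hence
\[
\langle D^*E^u_Q,E^{u+1}_{Q'}\rangle=\langle E_Q^u,E_{Q'}^u\rangle
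=|Q|^{-1}\langle E_Q^{u+1},E_{Q'}^{u+1}\rangle .
\]
Since $u+1$ is admissible, the $E_{Q'}^{u+1}$ are complete. Therefore
$D^*E_Q^u=|Q|^{-1}E_Q^{u+1}$, and $\Delta_uE_Q^u=|Q|^{-1}E^u_Q$. This proves
the Main Theorem.

For the corollary, let $\U$ send the point mass $\delta_Q$ to $E_Q$. We have
\[
\frac{|\Sur(F,\cdot\,)|}{|\Aut(\,\cdot\,)|}
=\sum_{N\trianglelefteq F}\delta_{F/N},
\]
and by \eqref{e:inversion} the image of this is $|F|^uS_F$. \qed

\begin{remark}
The same computation gives $D^*D=\Delta_{u+1}$. Thus, for integer $u$, two
consecutive states of the stationary walk can be realized by adding one random
relation, in two independent ways, to a single group of law $\mu_{u-1}$.
\end{remark}

\subsection{Connection with random matrices}

Let $R$ be a finite ring, not necessarily commutative or local, and let
$\C=\V(R)$ be the class of finite left $R$-modules. The cokernel of a matrix
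with $n$ rows is the quotient of $R^n$ by the submodule that its columns
generate.

\begin{theorem}\label{t:corners}
Let $u\in\Z$, and let $M$ be an $n\times(n+u)$ matrix over $R$ with cokernel
$X$. Adjoin a uniformly random row and column to $M$, and let $X'$ be the new
cokernel. Then $\mu_u(X)>0$, and $X'$ has law $\Delta_u(X,\cdot\,)$.
\end{theorem}

\begin{proof}
Adding an identity block to $M$ presents $X$ with $n'$ generators and $n'+u$
relations, for any $n'\ge n$. An equivariant map from the relation module to
$V$ is determined by its values on these relations. Hence $c_X(V)\le|V|^u$ for
all $V$, and $\mu_u(X)>0$ by Proposition~\ref{p:product}.

Next we compute $\E S_F(X')$. A surjection $R^{n+1}\to F$ is a pair
$(\phi,g)\in\Hom(R^n,F)\times F$ such that $\phi$ is onto $F/Rg$. It kills the
new column with probability $1/|F|$. Let $r$ be a column of $M$. The extension
of $r$ is killed with probability $1/|Rg|$ if $\phi(r)\in Rg$, and otherwise
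it is not killed. These events are independent. Each surjection $X\to F/Rg$
comes from $|Rg|^n$ maps $\phi$. Therefore
\[
|F|^u\,\E S_F(X')=\frac1{|F|}\sum_{g\in F}|F/Rg|^u\,S_{F/Rg}(X).
\]
By \eqref{e:inversion}, the right side equals
\[
\frac1{|F|}\sum_{g\in F}\ \sum_{N\ni g}E_{F/N}(X)
=\sum_{N}\frac{E_{F/N}(X)}{|F/N|}=|F|^u\,(\Delta_uS_F)(X).
\]

So the law of $X'$ and the measure $\Delta_u(X,\cdot\,)$ have the same
moments. Only finitely many of these moments are non-zero, so both measures
are finitely supported. They are then equal, because the matrix $(S_F(Y))$ is
triangular with non-zero diagonal.
\end{proof}

Now let $R=\varprojlim R/I_k$ be profinite, and take $\V_k=\V(R/I_k)$. By the
Main Theorem, $\Delta_u$ preserves $L^2(\V_k,\mu_u)$, and acts there as the
operator attached to $R/I_k$. Applying Theorem~\ref{t:corners} for every $k$
identifies $\Delta_u$ with the chain of corners over $R$. In particular, our
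operators are those of \cite{L2}, and for $R=\Z_p$ and $u=0$ we recover the
operator of \cite[Theorem 1.1(c)]{L1}.

\subsection{Sharpness}

Since $\Delta_u$ is a Markov operator preserving $\mu_u$, it acts on every
$L^r(\mu_u)$.

\begin{theorem}\label{t:sharp}
Let $\C$ be the class of finite abelian $p$-groups. Let $u>-1$ and
$1\le r<\infty$.
\begin{itemize}
\item[(a)] $\Delta_u$ is injective on $L^r(\mu_u)$ if and only if $r\ge2$.
\item[(b)] The $S_F$ span a dense subspace of $L^r(\mu_u)$ if and only if
$r\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
The ``if'' parts follow from the Main Theorem. For the converses we use the
coefficients of Euler's series, which play a similar role in \cite{XZ}. Let
$\nu$ be the signed measure, supported on the elementary abelian groups, with
\[
\nu(\F_p^k)=\frac{(-1)^k\,p^{-\binom k2}}{\prod_{i=1}^k(1-p^{-i})}.
\]
Killing a random element of $\F_p^k$ leaves $\F_p^k$ with probability
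$p^{-k}$, and leaves $\F_p^{k-1}$ otherwise. This operation sends $\nu$ to
zero, because
\[
p^{-k}\,\nu(\F_p^k)+(1-p^{-k-1})\,\nu(\F_p^{k+1})=0\qquad(k\ge0).
\]
Put $f=\nu/\mu_u$. Then $D^*f=0$, and so $\Delta_uf=0$. Since
$S_F(\F_p^k)\le|F|^k$, we may also apply \eqref{e:D} to get
$\int S_F\,d\nu=|F|\int DS_F\,d\nu=0$ for every $F$.

By \eqref{e:CL}, $\mu_u(\F_p^k)\asymp p^{-k^2-uk}$. Hence
\[
\int|f|^r\,d\mu_u\asymp\sum_kp^{-r\binom k2+(r-1)(k^2+uk)} .
\]
The coefficient of $k^2$ in the exponent is $r/2-1$, so $f\in L^r$ for all
$r<2$. This proves (a), and (b) follows by duality.
\end{proof}

\begin{remark}
Completeness in $L^2$ does not follow from uniqueness in the moment problem.
Let $\mu^{\mathrm{sym}}$ be the limiting law of the cokernel of a Haar random
symmetric matrix over $\Z_p$. It is determined by its moments \cite{Wood}. By
\cite[Theorem 2]{CKLPW}, the mass of $G$ is proportional to the number of
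perfect symmetric pairings on $G$, divided by $|G||\Aut G|$. So
$\mu^{\mathrm{sym}}(\F_p^k)\asymp p^{-k(k+1)/2}$, and
$\sum_k\nu(\F_p^k)^2/\mu^{\mathrm{sym}}(\F_p^k)<\infty$. Thus
$\nu/\mu^{\mathrm{sym}}$ is a non-zero element of $L^2(\mu^{\mathrm{sym}})$
that is orthogonal to every $S_F$.
\end{remark}

\begin{thebibliography}{CKLPW15}

\bibitem[AC65]{AC} W.~A. Al-Salam and L.~Carlitz. Some orthogonal
$q$-polynomials. \emph{Math. Nachr.} 30 (1965).

\bibitem[CKLPW15]{CKLPW} J.~Clancy, N.~Kaplan, T.~Leake, S.~Payne and
M.~M. Wood. On a Cohen--Lenstra heuristic for Jacobians of random graphs.
\emph{J. Algebraic Combin.} 42 (2015).

\bibitem[CL84]{CL} H.~Cohen and H.~W. Lenstra, Jr. Heuristics on class groups
of number fields. In \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes
in Math. 1068, Springer, 1984.

\bibitem[Cra66]{Crapo} H.~H. Crapo. The M\"obius function of a lattice.
\emph{J. Combin. Theory} 1 (1966).

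\bibitem[FW89]{FW} E.~Friedman and L.~C. Washington. On the distribution of
divisor class groups of curves over a finite field. In \emph{Th\'eorie des
nombres (Qu\'ebec, 1987)}, de Gruyter, 1989.

\bibitem[Gas59]{Gas} W.~Gasch\"utz. Die Eulersche Funktion endlicher
aufl\"osbarer Gruppen. \emph{Illinois J. Math.} 3 (1959).

\bibitem[Hal36]{Hall} P.~Hall. The Eulerian functions of a group.
\emph{Quart. J. Math.} 7 (1936).

\bibitem[LW20]{LW} Y.~Liu and M.~M. Wood. The free group on $n$ generators
modulo $n+u$ random relations as $n$ goes to infinity.
\emph{J. Reine Angew. Math.} 762 (2020).

\bibitem[Lvo24]{L1} N.~Lvov. A random walk on the category of finite abelian
$p$-groups. arXiv:2408.06492.

\bibitem[Lvo26a]{L2} N.~Lvov. Markov chains arising in the study of random
matrices over pro-finite rings. arXiv:2610.00134.

\bibitem[Lvo26b]{L3} N.~Lvov. A random walk on $p$-groups with a symmetric
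perfect pairing. arXiv:2608.19179.

\bibitem[LVP]{LVP} N.~Lvov and R.~Van Peski. A note on the moment inversion
problem for finite abelian $p$-groups. In preparation, as cited in \cite{L2}.

\bibitem[PS26]{PS} C.~Pagano and M.~Shusterman. High rank and multiplicity in
random and perfect profinite groups. arXiv:2609.30200.

\bibitem[SW22]{SW} W.~Sawin and M.~M. Wood. The moment problem for random
objects in a category. arXiv:2210.06279.

\bibitem[Woo17]{Wood} M.~M. Wood. The distribution of sandpile groups of
random graphs. \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem[XZ23]{XZ} Y.~Xu and X.~Zhu. Error term in the Cohen--Lenstra
heuristic via random matrix approach. arXiv:2308.02232.

\end{thebibliography}

\end{document}
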